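\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Optimal warning time for critical transitions approached at a finite rate and observed through sensor noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Experiments on a Rijke tube have shown that the warning time given by the lag-1 autocorrelation (AC) and the Hurst exponent ($H$) falls with the rate $r$ of a parameter ramp roughly as $r^{-0.8}$. We determine the longest warning that any early warning signal (EWS) can give. We consider a weakly noisy nonlinear system, recorded by a noisy sensor, and allow a false alarm probability of $e^{-L}$ per sample during any safe operation. For slow ramps and large $L$, we prove that no EWS can respond before an explicit spectral divergence, integrated along the ramp, reaches $rL$. One EWS, which knows neither the rate nor the shape of the ramp, attains this limit. For a Hopf bifurcation, we obtain the optimal warning time in closed form. When the mode is buried in sensor noise, it equals $\kappa^2/(4r^{3/2}L^{1/2})$, where $\kappa$ is the damping at which the spectral peak is as tall as the noise floor. Further, we prove that every rule based on the variance, skewness, kurtosis, AC or $H$ falls short of the optimum by a factor that diverges for a narrow spectral line. Finally, we show that an averaged model confines the exponent of fixed-threshold indicators between $-1$ and $-1/2$, and we trace the reported hyperexponential relation between variance and AC to sensor noise.
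\end{abstract}

\maketitle

\begin{quotation}
An alarm for an impending instability is useful only if it leaves time to act and seldom sounds without cause. The faster a control parameter moves, the less data there are on which to base the alarm. When a given indicator responds late, the fault may therefore lie with the indicator or with the data. We separate these possibilities by computing the earliest moment at which the data can justify an alarm, and we construct an alarm that sounds at that moment. For an oscillatory instability hidden in sensor noise, the usual indicators respond far later than is necessary. The evidence lies in phase coherence over the decay time of the mode, while they examine only a few samples or a few cycles at a time.
\end{quotation}

\section{Introduction}

Climate subsystems, ecosystems and engines can change state abruptly when a slowly drifting parameter passes a threshold.\cite{lenton,scheffer} In combustors, the transition is often a Hopf bifurcation to thermoacoustic instability, whose large pressure oscillations can destroy the hardware.\cite{juniper} Recovery from perturbations slows down as the threshold is approached. The resulting growth of the variance (VAR) and the lag-1 autocorrelation (AC) underlies the most widely used early warning signals (EWS).\cite{scheffer}

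In practice, the parameter moves at a finite rate $r$, and the oscillations appear some time after stability is lost.\cite{baer,berglund,bonciolini} Pavithran and Sujith\cite{ps} studied how this rate affects EWS in a Rijke tube. Among six measures, AC and the Hurst exponent ($H$) responded first. Their warning times followed $r^{-0.76\pm0.10}$ and $r^{-0.84\pm0.08}$, respectively, and the data obeyed $\mathrm{VAR}\propto1/(1-\mathrm{AC})$. To reproduce the measurements with an oscillator model, they had to add white noise to its output. Later experiments examined warning times in a turbulent combustor\cite{banerjee} and showed that a warning may come too late for control when the ramp is fast.\cite{radha}

The statistical limits of EWS have also received attention. Boettiger and Hastings\cite{boettiger} compared summary indicators with likelihood ratios through their error rates. Ditlevsen and Ditlevsen\cite{dd23} estimated the observation times needed to see a change in VAR and AC, and Ashwin \textit{et al.}\cite{ashwin} quantified the skill of warnings under drifting forcing. Recently, Ditlevsen and Ditlevsen\cite{dd26} showed that stable background fluctuations can mask VAR and AC until very near the bifurcation, and they called for methods that use the full dynamical information. These studies evaluate particular methods. They leave open how early the best method can warn.

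The tools for this question come from sequential analysis. After an abrupt change, the shortest detection delay is the logarithm of the mean time to false alarm divided by a Kullback--Leibler divergence.\cite{page,lorden,lai} Liang \textit{et al.}\cite{liang} extended this principle to nonstationary observations that follow a known stationary regime, by accumulating the divergence over time. Sun and Zou\cite{sun} treated an autoregressive signal that appears abruptly in white noise. Ram and Ramdas\cite{ram} and Saha and Ramdas\cite{saha} treated abrupt changes from a whole class of admissible laws. These are the closest theoretical results that we know. A ramp towards instability requires more: the state is hidden and nonlinear, the change is gradual and of unknown form, and the parameters also drift during safe operation.

In this paper, we solve that problem to leading order and obtain the optimal warning time as an explicit function of the rate. We also bound what can be achieved by any processing of the conventional measures. Section II describes the model. Section III presents the results, and Sec.~IV concludes. The proofs are given in Appendices A--D.

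\section{Model}

Our main example is the oscillator with a noisy output used in Ref.~\onlinecite{ps}, following Noiray:\cite{noiray}
\begin{align}
\ddot\eta+2\gamma\dot\eta+\omega^2\eta&=\dot\eta\,(K_1\eta^2-K_2\eta^4)+\varepsilon\Gamma\dot W,\nonumber\\
y_k&=\eta(k\Delta)/\varepsilon+s\,\xi_k .\label{osc}
\end{align}
Here, $\gamma$ is the net damping, $W$ is a Wiener process, $\Delta$ is the sampling interval and the $\xi_k$ are independent standard normal variables. The factor $\varepsilon$ sets the size of both noises, and the record $y_k$ is expressed in units of $\varepsilon$. The Hopf point is $\gamma=0$. We define a rate $\kappa$ by $\Gamma=2\omega\kappa s\sqrt\Delta$. The variance $V$ of the linearized mode then satisfies
\begin{equation}
V/s^2=\kappa^2\Delta/\gamma .\label{V}
\end{equation}
For $\gamma\ll\omega$, its spectral peak is $(\kappa/\gamma)^2$ times the noise floor. Thus, a mode can have a prominent peak while contributing only a fraction of order $\kappa\Delta$ to VAR.

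Our first theorem holds for the more general system
\begin{align}
dx&=\big[A(\theta_t)x+\varepsilon^{-1}F(\varepsilon x,\theta_t)\big]dt+B(\theta_t)\,dW,\nonumber\\
y_k&=\mathbf c^{\top}x(k\Delta)+s(\theta_{k\Delta})\,\xi_k ,\label{gen}
\end{align}
with any finite number of state variables and parameters $\theta$. Additional modes and coloured noise can be included in $x$. We assume that $A$, $B$ and $s$ are continuously differentiable and that $s\ge s_{\min}>0$. The nonlinearity is locally Lipschitz, with $|F(x,\theta)|\le C|x|^2$ for $|x|\le1$, and solutions do not explode. Let $\Theta$ be the open set of parameters for which $A$ is stable. The initial state is drawn from the stationary law of the linearized system. For fixed $\theta\in\Theta$, the linearized record has autocovariances $c_j(\theta)$ and spectrum $f_\theta(\lambda)=\sum_jc_j(\theta)e^{-ij\lambda}$.

The operator specifies a compact convex set $\Theta_0\subset\Theta$ of safe parameters and a large number $L$. A \emph{safe run} is any path in $\Theta_0$ with speed at most $L^{-1/2}$, in fixed units. An EWS is any rule, possibly randomized, that selects an alarm time $T$ from the samples received so far. It is \emph{admissible} if
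\begin{equation}
P(T\le k\Delta)\le k\,e^{-L}\label{adm}
\end{equation}
for every $k$ and every safe run. For instance, a false alarm probability of 1\% per hour at 10~kHz corresponds to $L\approx22$.

A \emph{ramp} is a path $\theta_t=\vartheta(rt)$, where $\vartheta$ is a Lipschitz function of the slow time $u=rt$ that first leaves $\Theta$ at $u_H$. We define the warning time as $\tau=\max(u_H/r-T,0)$. In Ref.~\onlinecite{ps}, the warning time also includes the delay between the Hopf point and the growth of oscillations. That delay is the same for every EWS, and so it does not affect which one is earliest. We work in the limit
\begin{equation}
L\to\infty,\qquad rL\to\rho\in(0,\infty),\qquad\varepsilon\le L^{-3}.\label{lim}
\end{equation}
In this limit, the length of the record is comparable to the amount of evidence demanded. Safe runs may drift much faster than the ramp, and so an admissible EWS cannot respond to drift alone.

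\section{Results}

\subsection{The earliest possible warning}

Let $\psi(x)=x-1-\ln x$. The Kullback--Leibler divergence per unit time between two stationary Gaussian records is
\begin{equation}
D(\theta,\theta')=\frac1{4\pi\Delta}\int_{-\pi}^{\pi}\psi\!\left(\frac{f_\theta(\lambda)}{f_{\theta'}(\lambda)}\right)d\lambda .
\end{equation}
At each instant, the ramp must be distinguished from the safe state that resembles it most. We therefore define
\begin{equation}
I(\theta)=\min_{\theta'\in\Theta_0}D(\theta,\theta'),\qquad J(u)=\int_0^uI(\vartheta(v))\,dv .
\end{equation}

\begin{theorem}\label{t1}
Fix a ramp and $u<u_H$, and take the limit (\ref{lim}).

(i) If $J(u)<\rho$, then $P(T\le u/r)\to0$ uniformly over all admissible EWS, including those designed for this ramp.

(ii) The alarm $T_*$ of Sec.~III\,B is admissible for all large $L$. If $J(u)>\rho$, then $P(T_*\le u/r)\to1$. This remains true, with time counted from the start of the ramp, if the ramp continues a safe run of any duration up to $e^L$.
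\end{theorem}

The proof is in Appendix B. Whenever $J(u_*)=\rho$ has a unique solution in $(0,u_H)$, the optimal warning time is therefore, to leading order,
\begin{equation}
\tau_*=\frac{u_H-u_*}{r},\qquad J(u_*)=rL .\label{law}
\end{equation}
The threshold is sharp: the best achievable probability of an alarm jumps from zero to one at $u_*$. The rate and the false alarm requirement determine $u_*$ only through their product. Doubling the rate moves the alarm as far as squaring the permitted false alarm probability does.

\subsection{An EWS that attains the limit}

Set $n=\lceil L^{1/4}\rceil$, $g=\lceil L^{1/8}\rceil$ and $h=L^{-1/8}$. We alternately discard $g$ samples and retain $n$ samples, which gives blocks $Y_1,Y_2,\ldots\in\mathbb R^n$. Let $p_\theta$ be the centred Gaussian density with covariance $R_n(\theta)=[c_{j-k}(\theta)]$. Fix a dense sequence $\theta^{(1)},\theta^{(2)},\ldots$ in $\Theta$, and put $q=n^{-1}\sum_{j\le n}p_{\theta^{(j)}}$. Each block receives the score
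\begin{equation}
\Lambda_h(Y)=\ln\frac{q(Y)}{\max_{\theta\in\Theta_0}p_\theta(Y)}-h\,(n+|Y|^2).\label{score}
\end{equation}
The scores are accumulated as
\begin{equation}
Z_0=0,\qquad Z_b=\max(Z_{b-1},0)+\Lambda_h(Y_b),
\end{equation}
and $T_*$ is the end of the first block for which $Z_b\ge L$.

The recursion is Page's cumulative sum,\cite{page} and the ratio of a mixture to a maximized likelihood is the device used in universal inference.\cite{wasserman} The gaps and the penalty in Eq.~(\ref{score}) absorb the dependence between blocks, the drift within a block and the nonlinearity. The rule uses the linearized model, $\Theta_0$ and $L$. It does not use the onset, rate or shape of the ramp. Each $p_\theta(Y)$ can be evaluated with a Kalman filter.

\subsection{Variation of the optimal warning time with rate}

We now return to Eq.~(\ref{osc}), with $s$ known and $\theta=(\gamma,\omega,\kappa')$, where $\kappa'$ is the forcing level. The safe set is
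\begin{equation}
\gamma_s\le\gamma\le\gamma_0,\qquad\omega_1\le\omega\le\omega_2,\qquad0\le\kappa'\le\kappa ,\label{safe}
\end{equation}
so that $\gamma_s$ is the required stability margin. Along the ramp, $\gamma=\gamma_0-rt$ and $\kappa'=\kappa$. The frequency is unknown and may follow any Lipschitz function of $u$ within its band. The alarm of Eq.~(\ref{law}) occurs at the damping $\gamma_*=r\tau_*$.

By the \emph{narrow-line limit}, we mean $\omega_1\to\infty$ with $\omega_2\Delta\le\pi/2$ and with $\kappa$, $\gamma_s$ and $\gamma_0$ fixed. It is taken after the limit (\ref{lim}). We write $a=\sqrt{\gamma^2+\kappa^2}$ and $a_s=\sqrt{\gamma_s^2+\kappa^2}$.

\begin{theorem}\label{t2}
In the narrow-line limit, $\gamma_*$ is the unique solution of $\int_{\gamma_*}^{\gamma_s}I\,d\gamma=\rho$, where
\begin{equation}
I=\frac{\kappa^2(\gamma_s^2-\gamma^2)}{2\gamma a_s(\gamma+a_s)}-(a-\gamma)+(a_s-\gamma_s).\label{I}
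\end{equation}
As $\gamma_s\to\infty$, with $\gamma_0\ge\gamma_s$, this solution increases to the value given by
\begin{equation}
\gamma_*=\kappa\,\frac{1-z}{2\sqrt z},\qquad\frac{4\rho}{\kappa^2}=2\ln\frac1{1-z}-z ,\label{curve}
\end{equation}
with $0<z<1$. In particular, $\gamma_*\le\kappa^2/(4\sqrt\rho)$ for every $\gamma_s$.
\end{theorem}

The proof is in Appendix C. Equation~(\ref{curve}) is a single curve relating $\gamma_*/\kappa$ to $rL/\kappa^2$. Its two ends are
\begin{align}
\tau_*&\simeq\frac{\kappa^2}{4\,r^{3/2}L^{1/2}},&&rL\ll\kappa^2,\label{slow}\\
\tau_*&\simeq\frac{\kappa}{2r}\exp\!\Big(-\frac{2rL}{\kappa^2}-\frac12\Big),&&rL\gg\kappa^2.\label{fast}
\end{align}

Equation~(\ref{slow}) describes the range $\kappa\ll\gamma_*\ll\gamma_s$. Here, the alarm sounds while the spectral peak is still well below the noise floor. The exponent $-3/2$ means that slowing the ramp helps twice: it lengthens the approach, and it moves the alarm further from the Hopf point. This gain ends at the safety margin. Since $I$ vanishes quadratically at $\gamma_s$, the slowest ramps have $\gamma_s-\gamma_*\propto(rL)^{1/3}$ and $\tau_*\simeq\gamma_s/r$.

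At the other end, $I$ diverges as $1/\gamma$. The optimal alarm therefore precedes the Hopf point for every $\rho$, although only by an exponentially small distance. Ignorance of the frequency and of its drift costs nothing at this order.

\subsection{Limits on the conventional EWS}

VAR, AC, skewness, kurtosis and $H$ are all computed from window averages of functions of a few consecutive samples. We use this common feature to bound them together.

We say that an EWS has \emph{memory} $m$ if its only input is a fixed number of summaries, delivered once every $w$ samples, of the form
\begin{equation}
Q=\frac1w\sum_kg_k+\delta\,\xi' .\label{Q}
\end{equation}
The sum has $O(w)$ terms. Each $g_k$ is a polynomial, of bounded degree and with bounded coefficients, in those of $y_{k-m},\ldots,y_k$ that have been recorded. The $\xi'$ are independent standard normal readout errors. We require $w\to\infty$ and $w\delta\to\infty$ as $L\to\infty$.

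The readout error prevents information from being stored in remote decimal places. It may be negligible compared with the sampling error $w^{-1/2}$ of the summary itself, as when $\delta=w^{-3/4}$. The subsequent processing is arbitrary. It may involve thresholds, trend tests, longer windows or a trained classifier.

VAR, skewness and kurtosis have $m=0$, and AC has $m=1$. In detrended fluctuation analysis,\cite{kantelhardt} the squared fluctuation in a box is a quadratic polynomial in the samples of that box. Hence, $H$ has memory at most the largest box size. Let $t_m=(2m+1)\Delta$.

\begin{theorem}\label{t3}
Consider the ramp and safe set of Sec.~III\,C in the limit (\ref{lim}), with $m$, $\Delta$ and the frequency band fixed. Put
\begin{equation}
\gamma_m=\kappa^2t_m\Big(1+\frac{\kappa^2}{4\rho}\Big).\label{gm}
\end{equation}
For any $\gamma>\gamma_m$, the probability that an admissible EWS of memory $m$ sounds before the damping has fallen to $\gamma$ tends to zero.
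\end{theorem}

The proof is in Appendix D. It constructs a Gaussian record that has the same local statistics as the ramp and yet is very close to white noise.

In the narrow-line limit, $t_m\to0$ for all five measures, provided that the boxes for $H$ span a fixed number of acoustic cycles, as in Ref.~\onlinecite{ps}. Then $\gamma_m\to0$, whereas $\gamma_*$ stays positive. The optimal EWS therefore gains an unbounded factor in warning time over every combination of these measures. In the range of Eq.~(\ref{slow}), the ratio of warning times is at most
\begin{equation}
\gamma_m/\gamma_*\simeq4\gamma_*t_m .
\end{equation}
An indicator can thus be nearly optimal only if its memory is comparable to the decay time $1/\gamma_*$ of the mode. Enlarging the averaging window does not help.

To illustrate the formula, take $\gamma_*=10$~s$^{-1}$ and sampling at 10~kHz. For AC, $t_m=0.3$~ms and the ratio is $0.012$. For $H$ with boxes of four cycles at 120~Hz, $t_m\approx67$~ms, and the bound is informative only for $\gamma_*$ below about 4~s$^{-1}$.

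\subsection{Origin of the empirical scaling relations}

Finally, we examine the two relations reported in Ref.~\onlinecite{ps}. In this subsection, we use ensemble averages and the standard averaged description of Eq.~(\ref{osc}), which is an approximation for $|\gamma|\ll\omega$.

The mode has lag-1 correlation $\chi\simeq\cos\omega\Delta$, which is $0.997$ at 120~Hz and 10~kHz. White sensor noise adds to the variance but not to the lag-1 covariance. Hence, $\mathrm{VAR}=V+s^2$ and $\mathrm{AC}=\chi V/\mathrm{VAR}$, as in the mixing formulas of Ref.~\onlinecite{dd26}. Eliminating $V$ gives
\begin{equation}
\mathrm{VAR}=\frac{\chi s^2}{\chi-\mathrm{AC}},\qquad\frac{d\,\mathrm{VAR}}{d\,\mathrm{AC}}=\frac{\mathrm{VAR}^2}{\chi s^2}.
\end{equation}
This is the hyperexponential relation, with exponent 2. The reported values are $1.94\pm0.02$ in the experiment and $1.99\pm0.01$ in the model. The relation is independent of the ramp because it holds for any tone that grows above a white floor. It also shows that the threshold $\mathrm{AC}=0.4$ is the threshold $\mathrm{VAR}\approx1.67s^2$. Similarly, the squared detrended fluctuations over a few cycles are linear in $s^2$ and $V$, and so $H$ depends only on $V/s^2$.

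We therefore represent a fixed-threshold alarm by $V=V_1$, and the onset of large oscillations by $V=V_2>V_1$. For a ramp $\gamma=-rt$ that starts in the remote past, the averaged linear equation is $\dot V=2rtV+\sigma^2$, with $\sigma^2=\Gamma^2/(2\omega^2)$. Its solution is
\begin{equation}
V=\frac{\sigma^2}{\sqrt r}\,G(\sqrt r\,t),\qquad G(x)=\int_0^\infty e^{2xv-v^2}dv .
\end{equation}
With $x=G^{-1}(V\sqrt r/\sigma^2)$, the time from alarm to onset is
\begin{equation}
\tau_0=r^{-1/2}\int_{V_1}^{V_2}\frac{G(x)}{G'(x)}\,\frac{dV}{V}.\label{tau0}
\end{equation}
Since $\partial x/\partial\ln r=G/(2G')$, differentiation yields
\begin{equation}
\frac{d\ln\tau_0}{d\ln r}=-\frac12\Big\langle\frac{GG''}{G'^2}\Big\rangle ,
\end{equation}
where the average is weighted by the integrand of Eq.~(\ref{tau0}).

The Cauchy--Schwarz inequality gives $GG''>G'^2$. We also have $GG''<2G'^2$, which is Sampford's inequality for the Mills ratio.\cite{sampford} To check it, write $2G'^2-GG''$ as a double integral and pass to the sum $p$ and the difference $p'$ of the two variables. The integrand is $(p^2-3p'^2)e^{2xp-(p^2+p'^2)/2}$, on $|p'|<p$. The polynomial has zero integral over this interval, and the weight decreases with $|p'|$. The result is therefore positive. Consequently,
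\begin{equation}
-1<\frac{d\ln\tau_0}{d\ln r}<-\frac12
\end{equation}
at every rate and for all thresholds.

The ratio $GG''/G'^2$ tends to 2 as $x\to-\infty$ and to 1 as $x\to\infty$. The exponent thus passes from $-1$ for slow ramps to $-1/2$ for fast ramps, and the model has no single power law. The measured exponents, $-0.76$ and $-0.84$, lie inside this interval. The comparison is only indicative, since the heater power in the experiment varied quadratically in time.

\section{Conclusion}

We have determined how early a slowly approached loss of stability can be announced at a prescribed false alarm rate. The earliest alarm occurs when the integrated divergence from the safe set equals $rL$, and one EWS attains this limit for all ramps. For a Hopf mode in sensor noise, the law is explicit and has an $r^{-3/2}$ range. Rules built on the conventional measures cannot approach it when their memory is short compared with the decay time of the mode. The empirical exponents are consistent with a crossover that belongs to fixed thresholds, and they do not mark a limit set by the data.

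The theorems are leading-order statements for slow ramps, weak additive Gaussian noise and a fixed equilibrium. At finite $L$, the quasi-static description requires $\gamma^2\gg r$ at the alarm, so Eq.~(\ref{fast}) should not be extrapolated to arbitrarily fast ramps. We chose the block length and penalty to simplify the proof, and they would need tuning at $L\approx22$. The size of the gain in a laboratory system remains to be measured.

\section*{Data availability}
No experimental or simulated data were generated in this study.

\appendix

\section{Approximation by stationary Gaussian blocks}

In this appendix, the path stays in a compact set $\mathcal K\subset\Theta$ and has speed at most $L^{-1/2}$. For large $L$, this covers safe runs, ramps up to a fixed $u<u_H$, and their concatenations. The constants $C,c>0$ do not depend on $L$ or on the path. A superscript $\circ$ denotes the linearized system, driven by the same noises from the same initial state. The estimates in Secs.~A\,1 and A\,3 are of the kind used for locally stationary processes.\cite{dahlhaus}

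\subsection{Covariances}

Extend the path as a constant to $t<0$, and let $\Phi(t,t')$ be the propagator of $\dot x=A(\theta_t)x$. The solution $M(\theta)$ of $A^\top M+MA=-\mathbb I$ is positive definite and continuously differentiable on $\Theta$. Thus, $d(x^\top Mx)/dt\le-(1-CL^{-1/2})|x|^2$, and for large $L$,
\begin{equation}
\|\Phi(t,t')\|\le Ce^{-c(t-t')}.\label{Phi}
\end{equation}

For $t\ge t'$, the covariance of $x^\circ(t)$ and $x^\circ(t')$ is
\[
\int_{-\infty}^{t'}\Phi(t,v)B(\theta_v)B(\theta_v)^\top\Phi(t',v)^\top dv .
\]
Now freeze the parameters at $\theta_t$. By Duhamel's formula and Eq.~(\ref{Phi}), the integrand changes by at most $CL^{-1/2}(1+t-v)^2e^{-c(t-v)-c(t'-v)}$. The same argument compares two constant parameters. After reducing $c$, the covariance $\Sigma$ of $y^\circ$ therefore satisfies
\begin{align}
|\Sigma_{jk}-c_{j-k}(\theta_{j\Delta})|&\le CL^{-1/2}e^{-c|j-k|},\label{cov}\\
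|c_j(\theta)-c_j(\theta')|&\le C|\theta-\theta'|e^{-c|j|},\label{lip}
\end{align}
and $|c_j(\theta)|\le Ce^{-c|j|}$. Bounding operator norms by row sums, we see that $\Sigma$ and $R_n(\theta)$ have all their eigenvalues in $[s_{\min}^2,C]$.

\subsection{Nonlinear terms}

Let $\mathcal G_t$ be the event that $|x^\circ|\le L$ on $[0,t]$. On a unit time interval, $x^\circ$ is a bounded matrix times the sum of a Gaussian vector of bounded covariance and a martingale of bounded quadratic variation. Hence,
\begin{equation}
P(\mathcal G_t^c)\le C(1+t)e^{-cL^2}.\label{bad}
\end{equation}
We have $x-x^\circ=\int_0^t\Phi(t,v)\,\varepsilon^{-1}F(\varepsilon x,\theta_v)\,dv$. As long as $|x|\le2L$, this is at most $C\varepsilon L^2\le C/L$. On $\mathcal G_t$, the state therefore never reaches $|x|=2L$, and
\begin{equation}
|y_k-y_k^\circ|\le C/L\qquad(k\Delta\le t).\label{err}
\end{equation}

Consider the first $N=O(L)$ samples, and condition on $W$ and $x(0)$. Then $y$ and $y^\circ$ are Gaussian with the same diagonal covariance. On $\mathcal G_{N\Delta}$, the squared Mahalanobis distance between their means is $\mu^2\le CN/L^2=O(1/L)$. Their conditional laws thus differ by $O(\mu)$ in total variation. Moreover, H\"older's inequality bounds the conditional probability of an event under $y^\circ$ by $e^{L\mu^2/2}$ times the power $1-1/L$ of its conditional probability under $y$. We average over the conditioning and use Jensen's inequality. Uniformly over events $\mathcal A$ determined by these samples and any independent randomization,
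\begin{align}
|P(\mathcal A)-P^\circ(\mathcal A)|&\to0,\label{tv}\\
P^\circ(\mathcal A)&\le CP(\mathcal A)^{1-1/L}+CNe^{-cL^2}.\label{holder}
\end{align}

\subsection{Divergences}

Let $\Sigma$ and $\Sigma'$ be $N\times N$ covariances with eigenvalues in $[s_{\min}^2,C]$. Under $\Sigma$, the log-likelihood ratio of the two Gaussian laws has mean
\[
\mathrm{KL}(\Sigma,\Sigma')=\tfrac12\mathrm{tr}\,\psi(\Sigma'^{-1/2}\Sigma\Sigma'^{-1/2})
\]
and variance $\frac12\mathrm{tr}(\Sigma'^{-1}\Sigma-\mathbb I)^2\le CN$. The gradient of KL in either matrix has bounded operator norm. A perturbation of Frobenius norm $o(\sqrt N)$ therefore changes KL by $o(N)$.

The matrix $R_n(\theta)$ differs by $O(1)$ in Frobenius norm from the circulant matrix with eigenvalues $f_\theta(2\pi j/n)$. It follows that, uniformly on $\mathcal K$,
\begin{equation}
\mathrm{KL}(R_n(\theta),R_n(\theta'))=n\Delta\,[D(\theta,\theta')+o(1)].\label{szego}
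\end{equation}

Next, cut a record of $N\asymp L$ samples into adjacent blocks of length $n$. Replace $\Sigma$ by the direct sum of the matrices $R_n(\theta)$, with $\theta$ taken at the start of each block. By Eqs.~(\ref{cov}) and (\ref{lip}), the squared Frobenius error is $O(N/n+Nn^2/L)=o(N)$. An incomplete last block contributes $O(n)$ to KL. For two paths $\theta_t$ and $\theta'_t$, we conclude that
\begin{equation}
\mathrm{KL}(\Sigma,\Sigma')=\int_0^{N\Delta}D(\theta_t,\theta_t')\,dt+o(L).\label{kl}
\end{equation}

\section{Proof of Theorem \ref{t1}}

\subsection{No earlier alarm is possible}

Choose $\zeta>0$ with $J(u)<\rho-3\zeta$. By uniform continuity of $D$, there is a step function $\vartheta'$ with values in $\Theta_0$ such that $\int_0^uD(\vartheta,\vartheta')\,dv<\rho-2\zeta$. Join its finitely many steps by straight segments traversed at speed $L^{-1/2}$. This takes a time $O(L^{1/2})=o(1/r)$, and it produces a safe run because $\Theta_0$ is convex.

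Let $P_0$ and $P_1$ refer to this safe run and to the ramp. Put $N=\lfloor u/(r\Delta)\rfloor$ and $\mathcal A=\{T\le u/r\}$. Equations~(\ref{adm}) and (\ref{holder}) give $P_0^\circ(\mathcal A)\le e^{-L+o(L)}$.

Let $\ell=\ln(dP_1^\circ/dP_0^\circ)$ on the first $N$ samples. Under $P_1^\circ$, its mean is at most $(\rho-2\zeta)/r+o(L)$ by Eq.~(\ref{kl}), and its variance is $O(L)$. A change of measure gives
\[
P_1^\circ(\mathcal A)\le P_1^\circ\Big(\ell>\frac{\rho-\zeta}r\Big)+e^{(\rho-\zeta)/r}P_0^\circ(\mathcal A).
\]
The first term tends to zero by Chebyshev's inequality. The second tends to zero because $rL\to\rho$. Neither bound depends on $T$, and Eq.~(\ref{tv}) completes part (i).

\subsection{False alarms of $T_*$}

For every $\theta\in\Theta$, we have $|\nabla\ln p_\theta(Y)|\le|Y|/s_{\min}^2$. The resulting local Lipschitz bound passes to mixtures and maxima. On $\mathcal G_t$, Eq.~(\ref{err}) then shows that replacing $Y_b$ by $Y_b^\circ$ changes the score by at most $C(n+|Y_b^\circ|^2)/L$. For large $L$,
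\begin{equation}
\Lambda_{2h}(Y_b^\circ)\le\Lambda_h(Y_b)\le\Lambda_{h/2}(Y_b^\circ).\label{sand}
\end{equation}

Consider a safe run, and let $\theta_b\in\Theta_0$ be the parameter at the start of block $b$. By row sums, the covariance of $(Y_i^\circ,\ldots,Y_j^\circ)$ differs from $\bigoplus_bR_n(\theta_b)$ in operator norm by at most $C(nL^{-1/2}+e^{-cg})\le CL^{-1/4}$. This bound does not depend on the number of blocks. Comparing determinants and inverses, we find that the joint density $p_{ij}$ obeys
\begin{align}
\ln p_{ij}&\le\sum_{b=i}^j\big[\ln p_{\theta_b}(Y_b)+CL^{-1/4}(n+|Y_b|^2)\big]\nonumber\\
&\le\sum_{b=i}^j\big[\ln q(Y_b)-\Lambda_{h/2}(Y_b)\big]
\end{align}
at every point, once $CL^{-1/4}\le h/2$.

Fix $i$, and let $\mathcal E_j$ be the event that $\sum_{b=i}^j\Lambda_{h/2}(Y_b^\circ)$ first reaches $L$ at $j$. On $\mathcal E_j$, we have $p_{ij}\le e^{-L}\prod_bq(Y_b)$. The events $\mathcal E_j$ are disjoint, so their probabilities under independent blocks of density $q$ sum to at most one. Hence, $\sum_jP(\mathcal E_j)\le e^{-L}$.

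Now $Z_j=\max_{i\le j}\sum_{b=i}^j\Lambda_h(Y_b)$, and the first $k$ samples contain at most $k/n$ blocks. With Eqs.~(\ref{bad}) and (\ref{sand}), we obtain, for large $L$,
\[
P(T_*\le k\Delta)\le\frac kn\,e^{-L}+Cke^{-cL^2}\le ke^{-L}.
\]

\subsection{Detection by $T_*$}

Let $\mathcal K$ be a compact neighbourhood in $\Theta$ of $\Theta_0\cup\vartheta([0,u])$. For a block within the ramp and $\theta'\in\mathcal K$, put
\[
\ell_b(\theta')=n^{-1}\ln\big[p_{\theta_b}(Y_b^\circ)/p_{\theta'}(Y_b^\circ)\big].
\]
The covariance of $Y_b^\circ$ is within $CL^{-1/4}$ of $R_n(\theta_b)$ in operator norm. By Eq.~(\ref{szego}), $\ell_b(\theta')$ has mean $\Delta D(\theta_b,\theta')+o(1)$, and its variance is $O(1/n)$. By Eq.~(\ref{lip}), it is Lipschitz in $\theta'$ with constant $C(1+|Y_b^\circ|^2/n)$, which has bounded mean. Approximating $\mathcal K$ by a finite net gives, uniformly in $b$,
\begin{equation}
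E\sup_{\theta'\in\mathcal K}|\ell_b(\theta')-\Delta D(\theta_b,\theta')|\to0 .\label{ulln}
\end{equation}

Let $\theta^{(j)}$ be the point nearest to $\theta_b$ among the first $n$ points of the dense sequence. Its distance from $\theta_b$, and hence $D(\theta_b,\theta^{(j)})$, tends to zero uniformly. Since $q\ge p_{\theta^{(j)}}/n$,
\begin{align*}
\frac{\Lambda_{2h}(Y_b^\circ)}n\ge{}&\min_{\Theta_0}\ell_b-\ell_b(\theta^{(j)})\\
&-\frac{\ln n}n-2h\Big(1+\frac{|Y_b^\circ|^2}n\Big).
\end{align*}
By Eq.~(\ref{ulln}), the positive part of $n\Delta I(\theta_b)-\Lambda_{2h}(Y_b^\circ)$ has mean $o(n)$.

Sum over the complete blocks in the first $u/r$ time units of the ramp. Because $g/n\to0$ and $I$ is continuous, $\sum_bn\Delta I(\theta_b)=J(u)/r+o(L)$. Markov's inequality then gives $\sum_b\Lambda_{2h}(Y_b^\circ)\ge J(u)/r-o(L)$ with probability tending to one. This exceeds $L$ when $J(u)>\rho$. By Eq.~(\ref{bad}), $\mathcal G_t$ has probability tending to one even for $t=e^L+u/r$. Equation~(\ref{sand}) now proves part (ii).

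\section{Proof of Theorem \ref{t2}}

For $0\le\nu\le\pi/\Delta$ and $\nu_j=\nu+2\pi j/\Delta$, the sampled spectrum of the linearized oscillator is
\begin{equation}
\frac{f_\theta(\nu\Delta)}{s^2}=1+\sum_{j\in\mathbb Z}\frac{4\omega^2\kappa'^2}{(\omega^2-\nu_j^2)^2+4\gamma^2\nu_j^2}.
\end{equation}
For $j\ne0$, we have $|\nu_j|\ge(2|j|-1)\pi/\Delta\ge2\omega$. These terms sum to $O(\omega^2\Delta^4)=O(\Delta^2)$, and so they vanish in $L^2(0,\pi/\Delta)$ in the narrow-line limit. The term $j=0$ equals
\[
\frac{\kappa'^2\,[2\omega/(\omega+\nu)]^2}{(\nu-\omega)^2+\gamma^2[2\nu/(\omega+\nu)]^2}.
\]
It is bounded by $C/[1+(\nu-\omega)^2]$, as is seen by treating $\nu<\omega/2$ and $\nu\ge\omega/2$ separately. Its difference from $\kappa'^2/[\gamma^2+(\nu-\omega)^2]$ therefore tends to zero in $L^2$. The convergence is uniform in $\omega$, in $\kappa'$ and for $\gamma$ in compact subsets of $(0,\gamma_0]$.

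We have $|\psi'(x)|\le C|x-1|$ on the relevant range, so $D$ is uniformly continuous with respect to such $L^2$ changes. Both ends of the frequency interval recede from the peaks. Measuring $\nu$ from the frequency of the ramp, we may thus replace $D$, with a uniformly vanishing error, by
\begin{equation}
\frac1{2\pi}\int_{-\infty}^\infty\psi\Big(\frac{S(\nu)}{S'(\nu-\nu_0)}\Big)d\nu,\quad S(\nu)=\frac{\nu^2+a^2}{\nu^2+\gamma^2}.\label{lor}
\end{equation}
Here, $S'$ has the same form as $S$, with safe values $\gamma'$ and $\kappa'$, and $\nu_0$ is the frequency offset.

We next minimize over the safe set. The only part of Eq.~(\ref{lor}) that depends on $\nu_0$ is $-\frac1{2\pi}\int(S-1)(1-1/S')\,d\nu$. Both factors are nonnegative Lorentzians, whose overlap is largest at $\nu_0=0$. Let $S_s$ be the spectrum with $\gamma'=\gamma_s$ and $\kappa'=\kappa$. For $\gamma<\gamma_s$, we have $S'\le S_s\le S$ pointwise, and $\psi$ increases on $[1,\infty)$. The minimum is therefore attained at $S_s$. For $\gamma\ge\gamma_s$, the minimum is zero. Now
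\[
\frac S{S_s}-1=\frac{\kappa^2(\gamma_s^2-\gamma^2)}{(\nu^2+\gamma^2)(\nu^2+a_s^2)} .
\]
The integral of this expression, divided by $2\pi$, is the first term of Eq.~(\ref{I}). The remaining terms follow from $\frac1{2\pi}\int\ln S\,d\nu=a-\gamma$.

The limit $I$ is positive on $(0,\gamma_s)$ and is not integrable at zero. Hence, $\int_{\gamma_*}^{\gamma_s}I\,d\gamma=\rho$ has exactly one solution. By locally uniform convergence, the solutions of $J(u_*)=\rho$ satisfy $u_H-u_*\to\gamma_*$.

As $\gamma_s\to\infty$, $S_s$ decreases to 1. Thus, $I$ increases to $\kappa^2/(2\gamma)-(a-\gamma)=\kappa^2z/(2\gamma)$, where $z=(a-\gamma)/(a+\gamma)$. Since $a^2-\gamma^2=\kappa^2$, we have $\gamma=\kappa(1-z)/(2\sqrt z)$, and so $d\gamma/\gamma=-[1/(1-z)+1/(2z)]\,dz$. By monotone convergence, the equation for $\gamma_*$ becomes
\[
\rho=\frac{\kappa^2}2\int_0^z\Big(\frac{z'}{1-z'}+\frac12\Big)dz',
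\]
which is Eq.~(\ref{curve}). Finally, comparing power series,
\[
\frac{4\rho}{\kappa^2}=z+\sum_{j\ge2}\frac{2z^j}j\le\frac z{(1-z)^2}=\frac{\kappa^2}{4\gamma_*^2}.
\]
This proves the upper bound. Letting $z\to0$ and $z\to1$ gives Eqs.~(\ref{slow}) and (\ref{fast}).

\section{Proof of Theorem \ref{t3}}

We may assume that $\gamma_m<\gamma<\gamma_0$. Let $N$ be the number of samples recorded before the damping reaches $\gamma$, and let $\mathcal A$ be the event of an alarm by that time. By Eq.~(\ref{tv}), it suffices to treat the linearized ramp. Write its covariance as $\Sigma=s^2(\mathbb I+X)$, where $X$ is positive semidefinite. By Eqs.~(\ref{V}) and (\ref{cov}),
\[
X_{kk}=\frac{\kappa^2\Delta}{\gamma_0-rk\Delta}+O(L^{-1/2}).
\]
The safe run with $\kappa'=0$ produces exactly white noise, with covariance $\Sigma_0=s^2\mathbb I$ and density $p_0$.

\subsection{A record with the same local statistics}

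Let $\tilde X$ be obtained from $X$ by deleting the entries with $|j-k|>m$. Since $X_{jk}^2\le X_{jj}X_{kk}$, row sums give $\|\tilde X\|\le\beta+o(1)$, where $\beta=\kappa^2t_m/\gamma<1$. Likewise,
\[
\mathrm{tr}\,\tilde X^2\le(2m+1)\sum_kX_{kk}^2\le\frac{\kappa^4t_m}{r\gamma}+o(L).
\]
Thus, $\tilde\Sigma=s^2(\mathbb I+\tilde X)$ is a covariance matrix, with eigenvalues bounded away from zero and infinity. Denote its Gaussian density by $\tilde p$. For $|x|<1$, we have $\psi(1+x)\le x^2/[2(1-|x|)]$. Therefore,
\begin{equation}
\mathrm{KL}(\tilde\Sigma,\Sigma_0)\le\frac{\kappa^4t_m}{4r(\gamma-\kappa^2t_m)}+o(L)\le(1-2\zeta)L\label{klm}
\end{equation}
for some $\zeta>0$ and large $L$. The last step is the condition $\gamma>\gamma_m$.

Let $Y$ and $\tilde Y$ be independent Gaussian records with covariances $\Sigma$ and $\tilde\Sigma$. Any $m+1$ consecutive samples have the same law in both. Let $\mathbf Q(Y)$ be the vector of all $O(N/w)$ summaries, without readout errors. Then $E\mathbf Q(Y)=E\mathbf Q(\tilde Y)$. Each summary depends on $O(w)$ samples, and its partial derivatives have mean square $O(w^{-2})$. The Gaussian Poincar\'e inequality bounds its variance by $C/w$ for either record. Hence, $\mathbf d=[\mathbf Q(Y)-\mathbf Q(\tilde Y)]/\delta$ satisfies
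\begin{equation}
E|\mathbf d|^2\le\frac{CN}{(w\delta)^2}=o(L).\label{d}
\end{equation}

\subsection{Change of measure}

We define two laws for a triple $(Y,\tilde Y,\mathbf z)$, in which $\mathbf z$ is the input to the EWS. Under $\Pi_1$, the records are as above and $\mathbf z=\mathbf Q(Y)+\delta\boldsymbol\xi'$. Under $\Pi_0$, the record $Y$ is unchanged, $\tilde Y$ is independent white noise with density $p_0$, and $\mathbf z=\mathbf Q(\tilde Y)+\delta\boldsymbol\xi'$.

The EWS thus sees the linearized ramp under $\Pi_1$ and a safe run under $\Pi_0$. In particular, $\Pi_0(\mathcal A)\le Ne^{-L}$. Under $\Pi_1$,
\[
\ln\frac{d\Pi_1}{d\Pi_0}=\ln\frac{\tilde p(\tilde Y)}{p_0(\tilde Y)}+\frac{|\mathbf d|^2}2+\mathbf d\cdot\boldsymbol\xi' .
\]
The first term has mean at most $(1-2\zeta)L$ by Eq.~(\ref{klm}), and its variance is $O(L)$. The other two are $o(L)$ in probability by Eq.~(\ref{d}). The log-likelihood ratio is therefore below $(1-\zeta)L$ with probability tending to one. It follows that
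\[
\Pi_1(\mathcal A)\le o(1)+e^{(1-\zeta)L}Ne^{-L}\to0 ,
\]
which proves the theorem.

\end{document}
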